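\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ua}{\mathbf a}
\newcommand{\ub}{\mathbf b}
\newcommand{\uc}{\mathbf c}
\newcommand{\ue}{\mathbf e}
\newcommand{\up}{\mathbf p}
\newcommand{\uq}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\uv}{\mathbf v}
\newcommand{\utheta}{\boldsymbol\theta}
\newcommand{\uomega}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
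\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Analysis of nilsequences of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra classified the elementary $2$-step nilsequences, characterized
them by a compactness property, and found explicit sequences spanning all
$2$-step nilsequences. We solve the three corresponding problems in every
step $k$. The group of classes of elementary $k$-step nilsequences is the
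$k$-th tensor power of $\R$ over $\Q$ modulo the shuffle relations. Every
class contains a product of explicit theta sequences, and polynomials in
theta sequences are uniformly dense. The criteria of Bohr and Bochner extend
to all nilsequences, elementary or not. We also carry out the classification
on $\Z^d$.
\end{abstract}
\maketitle

\section{Introduction}

The theory of almost periodic sequences rests on three facts. The
exponentials are parametrized by the circle, they span a uniformly dense
subspace, and the criteria of Bohr and Bochner recognize an almost periodic
sequence from its translates. Nilsequences, introduced by Bergelson, Host and
Kra~\cite{BHK}, replace almost periodic sequences in the study of multiple
correlations and of the Gowers norms. It is natural to ask what becomes of the
three facts for them.

For two steps this was taken up by Host and Kra~\cite{HK}. They sorted the
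\emph{elementary} nilsequences into orthogonal classes, found in each class a
product of a quadratic exponential and of theta sequences, and decided when
two such products lie in the same class. They deduced a spanning theorem, and
they characterized the elementary sequences by compactness. In
\cite[Section~3.6]{HK} they raise the problems of span, characterization and
classification for $k\geq3$ steps. The first is recorded again as open
in~\cite[Section~3]{HLSY}.

Part of the picture has since been extended to all steps. Green, Tao and
Ziegler~\cite{GTZ} introduced nilcharacters and their \emph{symbols}, and Tao
and Ter\"av\"ainen~\cite[Section~5]{TT} adapted them to $\Z$; see also the
higher order dual groups of Szegedy~\cite{Sz}. In this language it is
essentially known that the classes are orthogonal and form a group, but the
group is defined there as a set of equivalence classes. The closest result to
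a classification is due to Leibman~\cite{L3}. He constructs jointly
equidistributed basic generalized polynomials, of which every bounded
generalized polynomial is a piecewise polynomial function. This is a canonical
form for discontinuous sequences, valid almost everywhere and relative to a
choice of basis. Finally, Host, Kra and Maass~\cite{HKM} characterize
nilsequences of every step by a local condition along parallelepipeds.

Here we answer the three questions of~\cite{HK} for every $k$. We compute the
group of classes by generators and relations (Theorem~\ref{th:class}). The
generators are explicit theta sequences depending on $k$ real parameters, and
the only relations are multilinearity and the shuffle relations. Products of
theta sequences span a uniformly dense subspace, which has an orthonormal
basis of elementary nilsequences (Theorem~\ref{th:span}). A bounded sequence
is a $k$-step nilsequence exactly when its hull is precompact relative to the
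$(k-1)$-step nilsequences (Theorem~\ref{th:bochner}). To our knowledge this
is new even for $k=2$, where the criterion of~\cite{HK} covers only the
elementary sequences.

The classification needs no representation theory. We expand the logarithm of
the translation along rationally independent reals and pull the vertical
frequency back to a free Lie algebra. The resulting linear form is a complete
invariant. Free nilpotent groups serve a related purpose in~\cite{L3,GTZ4},
and unipotent matrices are used in~\cite{BL} to produce generalized
polynomials. For the characterization, we combine the structure theory
of~\cite{HKM,SY} with a Baire category argument that lowers the order of the
regionally proximal relation by one.

\section{Definitions and examples}

\subsection{Nilsequences}

\begin{notation}
We write $\ua=(a_n\colon n\in\Z)$ for a sequence, $\sigma$ for the shift,
$e(t)=\exp(2\pi it)$, $\ue(t)=(e(nt)\colon n\in\Z)$ and $\T=\R/\Z$. The
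\emph{hull} $\Omega(\ua)$ of a bounded sequence is the closure of
$\{\sigma^h\ua\colon h\in\Z\}$ under pointwise convergence. All other closures
of sets of sequences are taken in the uniform norm. The lower central series
of a group $G$ is $G=G_1\supset G_2\supset\cdots$, and similarly for Lie
algebras. Tensor products are over $\Q$.
\end{notation}

\begin{definition}
A \emph{$k$-step nilsystem} is a space $X=G/\Gamma$, endowed with the
translation by some $\tau\in G$, where $G$ is a Lie group with $G_{k+1}$
trivial and $\Gamma$ is a discrete cocompact subgroup. For $f\in\CC(X)$ and
$x\in X$, the sequence $(f(\tau^nx))$ is a \emph{basic $k$-step nilsequence}.
The closure of the set of these sequences is the algebra $\CN^k$ of
\emph{$k$-step nilsequences}.
\end{definition}

Thus $\CN^1$ is the algebra of almost periodic sequences. Every nilsequence
$\ua$ has an average $\Av(\ua)$. We set
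$\langle\ua\mid\ub\rangle=\Av(\ua\overline\ub)$ and
$\norm\ua_2=\langle\ua\mid\ua\rangle^{1/2}$.

\begin{convention}
Unless otherwise stated, $k\geq2$ is a fixed integer.
\end{convention}

\begin{definition}
\label{def:elem}
The sequence $(f(\tau^nx))$ is a \emph{basic elementary} $k$-step nilsequence
if there is a character $\chi$ of $G_k$ with $f(uy)=\chi(u)f(y)$ for all
$u\in G_k$ and $y\in X$. Uniform limits of such sequences are called
\emph{elementary}. The \emph{class} $\CS(\ua)$ of a nonzero elementary $k$-step
nilsequence is the closed span of the sequences $\ub\,\sigma^h\ua$, where
$\ub\in\CN^{k-1}$ and $h\in\Z$.
\end{definition}

By Lemma~\ref{lem:connected} below, $G$ can be taken connected. Dividing by
the kernel of $\chi$, we recover the definition of~\cite{HK}, in which either
$G_k$ is the circle or the sequence has lower step.

\subsection{Theta sequences}

\begin{definition}
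Let $k\geq1$ and $\alpha_1,\dots,\alpha_k\in\R$. The \emph{theta sequence}
$\utheta(\alpha_1,\dots,\alpha_k)$, of \emph{length} $k$, is given by
$$
\theta_n(\alpha_1,\dots,\alpha_k)=\sum_{m_1,\dots,m_{k-1}\in\Z}
\exp\bigl(-\pi(y_1^2+\dots+y_{k-1}^2)\bigr)\,e(y_k)\ ,
$$
where $m_0=1$, $m_k=0$ and
$$
y_j=\sum_{i=0}^j m_i\,\frac{n^{j-i}}{(j-i)!}\,\alpha_{i+1}\cdots\alpha_j\ .
$$
\end{definition}

We have $\utheta(\alpha)=\ue(\alpha)$. With
$\kappa(s,t)=\sum_{m\in\Z}\exp(-\pi(t+m)^2)e(ms)$, we have
$$
\theta_n(\alpha,\beta)=e(n^2\alpha\beta/2)\,\kappa(n\beta,n\alpha)\ ,
$$
which is the Heisenberg sequence $\uomega(\beta,\alpha)$ of~\cite{HK} times an
exponential. Every theta sequence is positive at $n=0$, and so no product of
theta sequences vanishes identically.

\subsection{Shuffles}

For a $\Q$-vector space $V$, let $\Sh_k(V)\subset V^{\otimes k}$ be the span
of the tensors
$$
\sum_\pi v_{\pi^{-1}(1)}\otimes\dots\otimes v_{\pi^{-1}(k)}
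\qquad(v_1,\dots,v_k\in V,\ 0<j<k)\ ,
$$
where $\pi$ runs over the permutations with $\pi(1)<\dots<\pi(j)$ and
$\pi(j+1)<\dots<\pi(k)$. We set
$$
\Sigma_k(V)=V^{\otimes k}/\Sh_k(V)\ ,\qquad \Sigma_k=\Sigma_k(\R)\ ,
$$
and write $[v_1|\cdots|v_k]$ for the image of $v_1\otimes\dots\otimes v_k$.
For example, $\Sigma_2=\Lambda^2_\Q\R$, and $\Sigma_3$ is defined by
trilinearity and the relations
$[\alpha|\beta|\gamma]+[\beta|\alpha|\gamma]+[\beta|\gamma|\alpha]=0$.

\section{Results}

\subsection{Classification}
Our main result is proved in Sections~\ref{sec:symbol} and~\ref{sec:class}.

\begin{theorem}
\label{th:class}
For every $k\geq2$ there is a canonical family $(\CN_s\colon s\in\Sigma_k)$ of
nonzero closed subspaces of $\CN^k$ with the following properties.
\begin{enumerate}
\item\label{it:classes}
The elementary $k$-step nilsequences are exactly the elements of the spaces
$\CN_s$, and $\CS(\ua)=\CN_s$ for every nonzero $\ua\in\CN_s$.
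\item\label{it:group}
We have $\CN_0=\CN^{k-1}$ and $\CN_s\cdot\CN_{s'}\subset\CN_{s+s'}$. Complex
conjugation maps $\CN_s$ to $\CN_{-s}$, and $\CN_s\perp\CN_{s'}$ for $s\neq s'$.
\item\label{it:theta}
For all reals $\alpha_1,\dots,\alpha_k$, the sequence
$\utheta(\alpha_1,\dots,\alpha_k)$ lies in $\CN_{[\alpha_1|\cdots|\alpha_k]}$.
\end{enumerate}
In particular, the group of classes is isomorphic to
$\R^{\otimes k}/\Sh_k(\R)$. Every class contains a finite product
$\prod_i\utheta(\alpha_{i,1},\dots,\alpha_{i,k})$, and two such products are
in the same class if and only if the corresponding tensors
$\sum_i\alpha_{i,1}\otimes\dots\otimes\alpha_{i,k}$ agree modulo $\Sh_k(\R)$.
\end{theorem}

Following~\cite{GTZ}, we call $s$ the \emph{symbol} of the nonzero elements of
$\CN_s$. For $k=2$, the sequence
$\uq(t)\prod_i\uomega(\alpha_i,\beta_i)$ of~\cite[Theorem~3]{HK} has symbol
$t\wedge1+\sum_i\beta_i\wedge\alpha_i$. The symplectic matrices in that theorem
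account for the different ways of writing one bivector in this form.

A choice of basis gives a normal form, which is a continuous counterpart of
the one in~\cite{L3}. Recall that a \emph{Lyndon word} is a word that is
lexicographically smaller than each of its nontrivial rotations.

\begin{corollary}
\label{cor:lyndon}
Fix a totally ordered basis of $\R$ over $\Q$. Every class contains exactly one
product of the form
$$
\prod_{w=\beta_1\cdots\beta_k}\utheta(r_w\beta_1,\beta_2,\dots,\beta_k)\ ,
$$
where $w$ runs over a finite set of Lyndon words of length $k$ in this basis
and the $r_w$ are nonzero rationals.
\end{corollary}

\subsection{Density results}
The next two statements are proved in Section~\ref{sec:density}.

\begin{theorem}
\label{th:span}
For every $k\geq1$, the polynomials in the theta sequences of length at most
$k$ are uniformly dense in $\CN^k$. Moreover, there are orthonormal families
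$$
\{\ue(t)\colon t\in\T\}=\CE^1\subset\CE^2\subset\cdots
$$
such that $\CE^k$ consists of such polynomials, its elements are elementary
$k$-step nilsequences for $k\geq2$, and its span is uniformly dense in $\CN^k$.
\end{theorem}

No shifts of the generators are needed. In~\cite[Theorems~4 and~5]{HK} they
are dispensed with only for the quadratic norm. The families $\CE^k$ are not
canonical, and their elements cannot all have modulus one:

\begin{proposition}
\label{prop:bounded}
The space $\CN_s$ contains a sequence $\ua$ with $\inf_n|a_n|>0$ if and only if
$s=[\alpha|1|\cdots|1]$ for some $\alpha\in\R$. In this case it contains the
sequence $(e(\alpha n^k/k!))$.
\end{proposition}

For $k=2$ this is stated in a remark in~\cite[Section~3.3]{HK}. An obstruction
of the same kind is the reason that nilcharacters are vector valued
in~\cite{GTZ}.

\subsection{Characterizations}

\begin{definition}
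Let $\ua$ be a bounded sequence. A set $C\subset\Z$ is \emph{$\eps$-good} for
$\ua$ if for every $\ua'\in\Omega(\ua)$ there exists $\ub\in\CN^{k-1}$ with
$|a'_n-b_n|\leq\eps$ for all $n\in C$.
\end{definition}

\begin{theorem}
\label{th:bochner}
For a bounded sequence $\ua$, the following are equivalent.
\begin{enumerate}
\item\label{b:nil} $\ua$ is a $k$-step nilsequence.
\item\label{b:bochner}
For every $\eps>0$ there are bounded sequences $\uc_1,\dots,\uc_J$ such that
every element of $\Omega(\ua)$ is within uniform distance $\eps$ of a sum
$\sum_j\ub_j\uc_j$ with $\ub_j\in\CN^{k-1}$ and $\norm{\ub_j}_\infty\leq1$.
\item\label{b:bohr}
For every $\eps>0$, some syndetic set is $\eps$-good for $\ua$.
\item\label{b:partition}
For every $\eps>0$, $\Z$ is a finite union of sets that are $\eps$-good for
$\ua$.
\end{enumerate}
\end{theorem}

If we take $k=1$ and $\CN^0=\C$, then~\eqref{b:bochner} is Bochner's criterion
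and~\eqref{b:bohr} is Bohr's definition. Condition~\eqref{b:bochner} is modeled
on the compact extensions of ergodic theory~\cite{F2}; compare also the uniform
almost periodicity of Tao~\cite{T}. No bound on the complexity of the
$(k-1)$-step nilsequences is assumed.

\begin{theorem}
\label{th:elem}
For a bounded sequence $\ua$, the following are equivalent.
\begin{enumerate}
\item\label{e:elem} $\ua$ is an elementary $k$-step nilsequence.
\item\label{e:hull}
$\overline\ua\,\ua'\in\CN^{k-1}$ for every $\ua'\in\Omega(\ua)$.
\item\label{e:shift}
$\ua\in\CN^k$ and $\overline\ua\,\sigma^h\ua\in\CN^{k-1}$ for every $h\in\Z$.
\end{enumerate}
\end{theorem}

Condition~\eqref{e:hull} is a topological analog of the description of higher
order characters on ultraproducts in~\cite{Sz}. Both theorems are proved in
Section~\ref{sec:charact}, where we also recover the criterion
of~\cite[Theorem~1]{HK}. Appendix~\ref{app} shows that the hull cannot be
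replaced by the set of shifts, and that syndetic cannot be replaced by large
density.

\subsection{Several variables}
Nilsequences on $\Z^d$, elementary ones and their classes are defined in the
same way, with a homomorphism $\tau\colon\Z^d\to G$ in place of
$n\mapsto\tau^n$. Here the multiplication of $\R$ enters the answer. Let
$\Lambda^2_\R\R^d$ be the exterior square over $\R$. Let
$I_k\subset(\R^d)^{\otimes k}$ be the intersection of the kernels of the $k-1$
maps
$$
v_1\otimes\dots\otimes v_k\longmapsto
v_1\otimes\dots\otimes(v_j\wedge v_{j+1})\otimes\dots\otimes v_k
\qquad(0<j<k)\ ,
$$
where $v_j\wedge v_{j+1}$ is taken in $\Lambda^2_\R\R^d$. This is the form of
Chen's integrability condition for iterated integrals~\cite{Ch}.

\begin{theorem}
\label{th:Zd}
Parts~\eqref{it:classes} and~\eqref{it:group} of Theorem~\ref{th:class} hold on
$\Z^d$, with $\Sigma_k$ replaced by the image of $I_k$ in $\Sigma_k(\R^d)$.
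\end{theorem}

For instance, the group of classes of elementary $2$-step nilsequences on
$\Z^d$ is the kernel of $\Lambda^2_\Q\R^d\to\Lambda^2_\R\R^d$. The proof is in
Section~\ref{sec:Zd}.

\section{Basic properties of nilsystems and nilsequences}
\label{sec:basic}

\subsection{Classical facts}
\label{subsec:facts}
A nilsystem is distal, and each closed orbit in a $k$-step nilsystem is a
minimal and uniquely ergodic $k$-step nilsystem~\cite{AGH,L1}. The following
consequences pass from basic nilsequences to uniform limits. If $\ua\in\CN^k$,
then $\Omega(\ua)\subset\CN^k$, and $N^{-1}\sum_{0\leq h<N}\sigma^h\ua$
converges uniformly to the constant $\Av(\ua)$. Given finitely many
nilsequences, $m\in\Z$ and $\eta>0$, the set of $n$ at which each of them is
within $\eta$ of its value at $m$ is syndetic. Hence for every nonzero
$\ua\in\CN^k$,
\begin{equation}
\label{eq:below}
\sum_{0\leq h<N}|\sigma^h\ua|^2\ \text{ is bounded away from $0$ for some $N$,}
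\end{equation}
and $\norm\cdot_2$ is a norm. Since $\CN^k$ is a closed self-adjoint unital
algebra, it is stable under composition with continuous functions.

Now let $G$ be a connected, simply connected nilpotent Lie group with Lie
algebra $\fg$, and let $\Gamma$ be a lattice. We use the following results of
Malcev~\cite[Chapter~5]{CG}. The $\Q$-span $\fg_\Q$ of $\log\Gamma$ is a
rational form of $\fg$, and every rational form comes from a lattice. If $\fh$
is a rational subalgebra, such as $\fg_j$, then $\Gamma\cap\exp\fh$ is a lattice
in $\exp\fh$ with rational form $\fh\cap\fg_\Q$. Every homomorphism
$\Gamma\to\R$ extends to a continuous homomorphism $G\to\R$.

We also use Green's theorem~\cite{AGH}. For $\tau\in G$, the flow
$(\tau^t\colon t\in\R)$ on $G/\Gamma$ is minimal and uniquely ergodic, provided
that no nonzero rational linear form on $\fg$ vanishes both on $\fg_2$ and at
$\log\tau$.

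\subsection{Reduction to connected groups}

\begin{definition}
A \emph{model} is a quadruple $(G,\Gamma,\tau,\xi)$ in which $G$ is a connected,
simply connected Lie group with $G_{k+1}$ trivial, $\Gamma$ is a lattice,
$\tau\in G$, and $\xi$ is a linear form on $\fg_k$ taking integer values on
$\log(\Gamma\cap G_k)$. We write $\CC_\xi$ for the space of continuous functions
on $G/\Gamma$ such that
$$
f(\exp(Z)x)=e(\xi(Z))f(x)\qquad(Z\in\fg_k,\ x\in G/\Gamma)\ .
$$
The sequences $(f(\tau^n\Gamma))$ with $f\in\CC_\xi$ are said to \emph{arise}
from the model.
\end{definition}

The torus $G_k/(\Gamma\cap G_k)$ acts freely on $G/\Gamma$. Integrating against
the conjugate of its character $e(\xi)$ projects $\CC(G/\Gamma)$ onto $\CC_\xi$,
and by Fej\'er's theorem the spaces $\CC_\xi$ span a dense subspace. The first
part of the next lemma is standard (see~\cite{L1}). We include a proof in order
to keep track of the character.

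\begin{lemma}
\label{lem:connected}
For $k\geq1$, every basic $k$-step nilsequence can be written as
$(f(\tau^n\Gamma))$ on a $k$-step nilsystem whose group is connected and simply
connected. For $k\geq2$, every basic elementary $k$-step nilsequence arises
from a model.
\end{lemma}

\begin{proof}
Consider a nonzero sequence $(f(\tau^nx))$ on $X=G/\Gamma$. Replacing $\Gamma$
by a conjugate, we can assume that $x=\Gamma$. Let $\fg^{(j)}$ be the Lie
algebra of the closure of $G_j$. Then $\fg^{(k+1)}=0$ and
$(\Ad g-1)\fg^{(j)}\subset\fg^{(j+1)}$ for all $g\in G$. So $\Ad\tau$ is
unipotent, and the derivation $D=\log\Ad\tau$ maps $\fg^{(j)}$ into
$\fg^{(j+1)}$, as do the inner derivations.

Let $p\colon\tilde G\to G$ be the universal cover of the identity component.
Set $\hat G=\tilde G\rtimes\R$, where $t\in\R$ acts by the automorphism with
derivative $\exp(tD)$. This group is connected and simply connected, and
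$\hat\fg_j\subset\fg^{(j)}$ for $j\geq2$. In particular $\hat G_{k+1}$ is
trivial.

On the closed cocompact subgroup $G'=\tilde G\rtimes\Z$, the formula
$\varphi(g,n)=p(g)\tau^n$ defines a homomorphism to $G$ that is a local
isomorphism. Thus $\hat\Gamma=\varphi^{-1}(\Gamma)$ is discrete, and
$G'/\hat\Gamma$ is homeomorphic to the orbit of $x$ under the open subgroup
$\varphi(G')$. This orbit is open and closed in $X$, hence compact. Therefore
$\hat\Gamma$ is a lattice in $\hat G$, and $G'/\hat\Gamma$ is a closed subset of
$\hat G/\hat\Gamma$. Extend $f\circ\varphi$ from this subset to a continuous
function $\hat f$ on $\hat G/\hat\Gamma$. If $\hat\tau$ is the generator of the
factor $\Z$, then $f(\tau^nx)=\hat f(\hat\tau^n\hat\Gamma)$.

Suppose now that $f$ is as in Definition~\ref{def:elem}. Then $\chi$ and the
relation $f(uy)=\chi(u)f(y)$ extend by continuity to the closure of $G_k$,
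which contains $\varphi(\hat G_k)$. Write $\chi(\varphi(\exp Z))=e(\xi(Z))$ for
$Z\in\hat\fg_k$. As $\hat G_k$ is central and $f\circ\varphi\neq0$, the form
$\xi$ is integral on $\log(\hat\Gamma\cap\hat G_k)$. Projecting $\hat f$ onto
$\CC_\xi$ does not change it on $G'/\hat\Gamma$.
\end{proof}

\section{The symbol of an elementary nilsystem}
\label{sec:symbol}

\subsection{Construction of the symbol}
Let $V\subset\R$ be a finite dimensional $\Q$-subspace with dual $V^*$. Let
$\CT$ be the tensor algebra of $V^*$ and $L\subset\CT$ the free Lie algebra on
$V^*$, with homogeneous components $\CT_j$ and $L_j$. We put $\CT_k$ in duality
with $V^{\otimes k}$ by
\begin{equation}
\label{eq:pairing}
\langle\lambda_k\cdots\lambda_1,\ \alpha_1\otimes\dots\otimes\alpha_k\rangle
=\lambda_1(\alpha_1)\cdots\lambda_k(\alpha_k)\ .
\end{equation}
By Ree's theorem~\cite[Theorem~3.1]{Re}, $L_k$ is the annihilator of
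$\Sh_k(V)$. (Reversing the order of the factors preserves $\Sh_k(V)$.) Thus
$\Sigma_k(V)$ is the dual of $L_k$. For $V\subset V'$, the map
$\Sigma_k(V)\to\Sigma_k(V')$ is the transpose of a surjection and so is one to
one. We regard $\Sigma_k$ as the union of the spaces $\Sigma_k(V)$.

Let $(G,\Gamma,\tau,\xi)$ be a model. Since $\fg=\fg_\Q\otimes\R$, we can write
\begin{equation}
\label{eq:logtau}
\log\tau=\sum_i\alpha_iX_i\ ,\qquad X_i\in\fg_\Q\ ,
\end{equation}
where $(\alpha_i)$ is a basis of some finite dimensional $V$. Let $(Y_i)$ be the
dual basis, and let $\rho\colon L\to\fg_\Q$ be the Lie homomorphism with
$\rho(Y_i)=X_i$. Equivalently,
$\rho(\lambda)=(\mathrm{id}\otimes\lambda)(\log\tau)$ for $\lambda\in V^*$.

\begin{definition}
The \emph{symbol} of the model is the linear form
$\xi\circ\rho\colon L_k\to\Q$, viewed as an element of $\Sigma_k$. We write
$\CB_s$ for the set of sequences arising from models with symbol $s$, and
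$\CN_s$ for its closure.
\end{definition}

The symbol depends neither on the basis nor on $V$, because enlarging $V$
composes $\rho$ with the natural surjection of free Lie algebras. Adding an
element of $\fg_2$ to $\log\tau$ changes the $X_i$ by elements of $\fg_2$, and
this does not affect brackets of length $k$. Hence
\begin{equation}
\label{eq:conj}
\text{the symbol is unchanged when $\tau$ is replaced by a conjugate.}
\end{equation}

\begin{lemma}
\label{lem:flow}
Let $\fh$ be the real Lie algebra generated by the elements $X_i$
in~\eqref{eq:logtau}, and let $H=\exp\fh$ and $\Lambda=\Gamma\cap H$. Then
$(H,\Lambda,\tau,\xi|_{\fh_k})$ is a model with the same symbol, $\fh_k$ is
spanned by $\rho(L_k)$, and the flow $(\tau^t)$ on $H/\Lambda$ is minimal and
uniquely ergodic.
\end{lemma}

\begin{proof}
The algebra $\fh$ is rational and contains $\log\tau$, and brackets of length
greater than $k$ vanish. This gives the first two assertions. Let $\eta$ be a
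rational linear form on $\fh$ vanishing on $\fh_2$ and at $\log\tau$. Then
$\sum_i\alpha_i\eta(X_i)=0$ with $\eta(X_i)\in\Q$, so all the $\eta(X_i)$ vanish
and $\eta=0$. Green's theorem applies.
\end{proof}

\subsection{Taking products}

\begin{proposition}
\label{prop:graded}
Let $s,s'\in\Sigma_k$.
\begin{enumerate}
\item\label{g:space}
$\CN_s$ is a vector space of elementary nilsequences, and it contains the hull
of each of its elements.
\item\label{g:product}
$\CN_s\cdot\CN_{s'}\subset\CN_{s+s'}$, and conjugation maps $\CN_s$ to
$\CN_{-s}$.
\item\label{g:zero} $\CN_0=\CN^{k-1}$.
\item\label{g:ortho} $\CN_s\perp\CN_{s'}$ if $s\neq s'$.
\item\label{g:dense}
The spaces $\CN_s$ span a dense subspace of $\CN^k$, and every elementary
$k$-step nilsequence belongs to one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove~\eqref{g:space}, \eqref{g:product} and~\eqref{g:ortho} for
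the sets $\CB_s$. Consider two models with symbols $s$ and $s'$, and functions
$f\in\CC_\xi$ and $f'\in\CC_{\xi'}$. We use the same $V$ for both. The
homomorphism attached to $(\tau,\tau')\in G\times G'$ is then $(\rho,\rho')$.

\eqref{g:space}
If $s=s'$, the forms $\xi$ and $\xi'$, viewed on $\fg_k\oplus\fg'_k$, agree on
$(\rho,\rho')(L_k)$. Apply Lemma~\ref{lem:flow} to the product, endowed with
$\xi$. The two forms agree on $\fh_k$, and so the restriction of $f(x)+f'(x')$
to $H/\Lambda$ belongs to $\CC_\xi$. Thus $\CB_s$ is a vector space. Every
element of the hull of $(f(\tau^n\Gamma))$ has the form
$$
f(\tau^ng\Gamma)=f\bigl(g\,(g^{-1}\tau g)^n\Gamma\bigr)
$$
for some $g\in G$. The function $x\mapsto f(gx)$ is in $\CC_\xi$, and so this
sequence is in $\CB_s$ by~\eqref{eq:conj}.

\eqref{g:product}
The function $f(x)f'(x')$ has frequency $\xi+\xi'$ on the product, and this
model has symbol $s+s'$. The function $\overline f$ has frequency $-\xi$.

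\eqref{g:zero}
If $s=0$, then $\xi$ vanishes on $\fh_k$ in Lemma~\ref{lem:flow}. So $f$ induces
a function on the $(k-1)$-step nilmanifold $H/H_k\Lambda$. Conversely, by
Lemma~\ref{lem:connected} every basic $(k-1)$-step nilsequence arises from a
model with $\fg_k=0$.

\eqref{g:ortho}
By~\eqref{g:product}, it suffices to show that $(f(\tau^n\Gamma))$ has average
zero when $s\neq0$. The model $(G\times\R,\Gamma\times\Z,(\tau,1),\xi)$ also has
symbol $s$. Apply Lemma~\ref{lem:flow} to it. Then $\xi\neq0$ on $\fh_k$. For
$\phi\in\CC(\T)$, the function $f(x)\phi(t)$ has frequency $\xi$, and so its Haar
integral over $H/\Lambda$ vanishes. By unique ergodicity,
$$
\frac1N\int_0^Nf(\tau^t\Gamma)\phi(t)\,dt\longrightarrow0\ .
$$
Take $\phi\geq0$ with integral $1$, supported within $\eta$ of $0$. The left
side then differs from $N^{-1}\sum_{0\leq n<N}f(\tau^n\Gamma)$ by at most
$$
\sup\{|f(\tau^tx)-f(x)|\colon|t|\leq\eta,\ x\in G/\Gamma\}+O(1/N)\ .
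$$
We let $N\to\infty$ and then $\eta\to0$.

\eqref{g:dense}
Density follows from Lemma~\ref{lem:connected} and the density of the span of
the spaces $\CC_\xi$. By the same lemma, a nonzero elementary $\ua$ is a uniform
limit of sequences $\ub_j\in\CB_{s_j}$. Since
$\langle\ub_i\mid\ub_j\rangle\to\norm\ua_2^2>0$ as $i,j\to\infty$,
Part~\eqref{g:ortho} shows that $s_j$ is eventually constant.
\end{proof}

\begin{lemma}
\label{lem:generate}
Let $\uu_1,\dots,\uu_J\in\CN_s$ and assume that $\uc=\sum_j|\uu_j|^2$ is bounded
away from $0$. Then every $\ua\in\CN_s$ satisfies
$$
\ua=\sum_j\ub_j\uu_j\ ,\quad\text{where }\
\ub_j=\ua\,\overline{\uu_j}/\uc\in\CN^{k-1}\ .
$$
\end{lemma}

\begin{proof}
The sequences $\uc$ and $\ua\,\overline{\uu_j}$ belong to $\CN_0=\CN^{k-1}$, and
hence so does $\ub_j$.
\end{proof}

\section{Classification}
\label{sec:class}

\subsection{Nilsystems of unipotent matrices}
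\label{subsec:unipotent}
Let $U$ be the group of real lower triangular matrices with unit diagonal, with
rows and columns indexed by $0,\dots,k$. Let $\Gamma$ be the subgroup of integer
matrices, and let $E_{ij}$ denote the matrix units. Then
$U_k=\exp(\R E_{k0})$, and we set $\xi(zE_{k0})=z$. For a column vector
$y=(y_0,\dots,y_k)$ and for $g\in U$, define
$$
\phi(y)=\exp\bigl(-\pi(y_1^2+\dots+y_{k-1}^2)\bigr)e(y_k)\ ,\qquad
\Theta(g)=\sum_{m\in\{1\}\times\Z^{k-1}\times\{0\}}\phi(gm)\ .
$$
The series converges locally uniformly. The group $U$ fixes the last basis
vector $e_k$, and $\phi(y+e_k)=\phi(y)$. So the sum can be viewed as a sum over
$\{1\}\times\Z^k$ modulo $\Z e_k$, a set that is permuted by $\Gamma$. Therefore
$\Theta$ is a continuous function on $U/\Gamma$. Since $\exp(zE_{k0})y=y+ze_k$
when $y_0=1$, we have $\Theta\in\CC_\xi$.

Set $\tau=\exp\bigl(\sum_j\alpha_jE_{j,j-1}\bigr)$. For $i\leq j$, the $(j,i)$
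entry of $\tau^n$ is $n^{j-i}\alpha_{i+1}\cdots\alpha_j/(j-i)!$. Thus
$$
\theta_n(\alpha_1,\dots,\alpha_k)=\Theta(\tau^n)\ .
$$
Let $V$ be the $\Q$-span of the $\alpha_j$. For $\lambda\in V^*$ we have
$\rho(\lambda)=\sum_j\lambda(\alpha_j)E_{j,j-1}$. The map $\rho$ extends to a
homomorphism of associative algebras on $\CT$, and the $(k,0)$ entry of
$\rho(\lambda_k)\cdots\rho(\lambda_1)$ is
$\lambda_1(\alpha_1)\cdots\lambda_k(\alpha_k)$. By~\eqref{eq:pairing}, the symbol
of this model is $[\alpha_1|\cdots|\alpha_k]$.

\subsection{Proof of Theorem~\ref{th:class}}
We have just proved~\eqref{it:theta}, and~\eqref{it:group} is contained in
Proposition~\ref{prop:graded}. Every $s\in\Sigma_k$ is a finite sum of elements
$[\alpha_1|\cdots|\alpha_k]$. So $\CN_s$ contains a product of theta sequences,
and this product is nonzero.

The first half of~\eqref{it:classes} is also in Proposition~\ref{prop:graded},
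as is the inclusion $\CS(\ua)\subset\CN_s$ for a nonzero $\ua\in\CN_s$. The
reverse inclusion follows from~\eqref{eq:below} and Lemma~\ref{lem:generate},
applied to finitely many shifts of $\ua$. The final assertions follow, since
distinct symbols give orthogonal spaces.\qed

\subsection{Proof of Corollary~\ref{cor:lyndon}}
By Radford's theorem~\cite[Theorem~6.1]{Re}, the shuffle algebra over $\Q$ on an
ordered alphabet is the polynomial algebra on the Lyndon words. Hence the Lyndon
words of length $k$ form a basis of $\Sigma_k$, and Theorem~\ref{th:class}
applies.\qed

\section{Density}
\label{sec:density}

\subsection{Removing the common zeros}
Theta sequences may be arbitrarily small at some integers. Rescaling the
parameters moves these integers without changing the symbol.

\begin{lemma}
\label{lem:zeros}
There exist $M\geq1$ and $\delta>0$, depending only on $k$, with the following
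property. For all $\alpha_1,\dots,\alpha_k\in\R$ and $n\in\Z$, there are integers
$q_1,\dots,q_{k-1}\in[1,M]$ such that
$$
\Bigl|\theta_n\Bigl(q_1\alpha_1,\dots,q_{k-1}\alpha_{k-1},
\frac{\alpha_k}{q_1\cdots q_{k-1}}\Bigr)\Bigr|\geq\delta\ .
$$
\end{lemma}

\begin{proof}
For $g\in U$, let $g'$ be the block with indices $0,\dots,k-1$, and let $U'$ and
$\Gamma'$ be the corresponding images of $U$ and $\Gamma$. If $g'$ is the
identity, then
$$
|\Theta(g)|=\prod_{j=1}^{k-1}|\kappa(g_{kj},0)|\geq
\Bigl(1-2\sum_{m\geq1}\exp(-\pi m^2)\Bigr)^{k-1}=:2\delta>0\ .
$$
The moduli of the terms of $\Theta(g)$ depend only on $g'$, and their phases
depend only on the last row. So there is $\eta>0$ such that
$|\Theta(g)|\geq\delta$ whenever the off-diagonal entries of $g'$ are at most
$\eta$ in absolute value. By $\Gamma$-invariance, it is enough that the coset
$g'\Gamma'$ have such a representative.

Let $g=\tau^n$. Multiplying $\alpha_j$ by $q$ multiplies the entries $g_{il}$
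with $l<j\leq i$ by $q$ and fixes the others. For $j=k$ this does not affect
$g'$. For $j<k$ and $q$ a positive integer, it is an automorphism of $U'$ mapping
$\Gamma'$ into itself, and so it acts on $U'/\Gamma'$.

We choose $q_1,\dots,q_{k-1}$ in turn. Suppose that, after the first $j-1$
rescalings, the coset has a representative whose rows of index less than $j$ have
off-diagonal entries at most $\eta$. By Dirichlet's theorem, there is
$q_j\leq M:=\lceil1/\eta\rceil^k$ such that $q_j$ times each entry of row $j$ is
within $\eta$ of an integer. Rescale by $q_j$, and then subtract suitable integer
multiples of column $j$ from the earlier columns. The second operation does not
change the coset, and neither changes the rows of index less than $j$. The
off-diagonal entries of row $j$ are now at most $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:span}}
The case $k=1$ is classical. Assume that $\CE^{k-1}$ has been built, and let
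$s\in\Sigma_k$ be nonzero. Write $s$ as a finite sum of elements
$[\alpha_1|\cdots|\alpha_k]$. For each summand, Lemma~\ref{lem:zeros} provides
finitely many theta sequences with that symbol, one of which is at least $\delta$
in modulus at any given $n$. Taking all products with one factor for each
summand, we obtain $\uu_1,\dots,\uu_J\in\CN_s$ with $\sum_j|\uu_j|^2$ bounded away
from $0$. By Lemma~\ref{lem:generate}, the sequences $\uu_j\uv$ with
$1\leq j\leq J$ and $\uv\in\CE^{k-1}$ span a dense subspace of $\CN_s$.

We have
$\langle\uu_j\uv\mid\uu_{j'}\uv'\rangle=
\langle\uu_j\overline{\uu_{j'}}\uv\mid\uv'\rangle$. By Bessel's inequality, each
member of this family is orthogonal to all but countably many others. The family
therefore splits into mutually orthogonal countable subfamilies. Apply the
Gram--Schmidt process to each of them. Since $\norm\cdot_2$ is a norm, we obtain
an orthonormal family in $\CN_s$ with the same linear span. Let $\CE^k$ be the
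union of $\CE^{k-1}$ and of these families for all $s\neq0$. By
Proposition~\ref{prop:graded}, it has the stated properties.\qed

\subsection{Proof of Proposition~\ref{prop:bounded}}
The sequence $\up=(e(\alpha n^k/k!))$ is an elementary $k$-step nilsequence, as
it comes from the last coordinate of the affine map
$(x_1,\dots,x_k)\mapsto(x_1+\alpha,x_2+x_1,\dots,x_k+x_{k-1})$ of $\T^k$. When
$k!$ divides $n$, the definition of theta sequences gives
$$
\theta_n(\alpha,1,\dots,1)=p_n\prod_{j=1}^{k-1}\kappa(0,\alpha n^j/j!)\ ,
$$
and the function $\kappa(0,\cdot)$ is bounded below by a positive constant. So
$\utheta(\alpha,1,\dots,1)$ is not orthogonal to $\one_{k!\Z}\,\up$, and $\up$ has
symbol $[\alpha|1|\cdots|1]$.

Conversely, let $\ua\in\CN_s$ be bounded away from $0$. By approximation, we can
assume that $a_n=f(\tau^n\Gamma)$ arises from a model with symbol $s$. Pass to the
model $(G\times\R,\Gamma\times\Z,(\tau,1),\xi)$. Write~\eqref{eq:logtau} for it
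with a basis $\alpha_0=1,\alpha_1,\dots,\alpha_r$, and let $H$ and $\Lambda$ be as
in Lemma~\ref{lem:flow}. The kernel $K$ of the projection $H\to\R$ is a connected,
simply connected rational subgroup. Its Lie algebra $\fk$ is an ideal of $\fh$
containing $\fh_k$ and $X_1,\dots,X_r$.

By minimality of the flow, each point of $K\Lambda/\Lambda$ is a limit of points
$(\tau,1)^t\Lambda$. Along such a limit $t\to0$ modulo $1$, and so $t$ can be
taken to be an integer. Thus $f$ does not vanish on $K\Lambda/\Lambda$, and we can
write $f(g\Lambda)=\exp(2\pi i\psi(g))$ with $\psi\colon K\to\C$ continuous. For
$\gamma\in K\cap\Lambda$, the difference $\psi(g\gamma)-\psi(g)$ is an integer
independent of $g$. It defines a homomorphism on $K\cap\Lambda$, which extends to
$K$. Since $\psi(g\exp Z)=\psi(g)+\xi(Z)$ for $Z\in\fh_k$, the derivative of the
extension agrees with $\xi$ on $\fh_k$. Hence $\xi$ vanishes on
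$\fh_k\cap[\fk,\fk]$.

The space $L_k$ is spanned by the brackets
$[Y_{i_1},[Y_{i_2},\dots,Y_{i_k}]\cdots]$. If at least two of the indices are
nonzero, then $\rho$ maps this bracket into the ideal $[\fk,\fk]$ of $\fh$, and so
$s$ vanishes on it. The other nonzero brackets are $\pm(\ad Y_0)^{k-1}Y_i$ with
$i\geq1$. By~\eqref{eq:pairing}, $s=[\alpha|1|\cdots|1]$ with
$\alpha=\sum_{i\geq1}\xi\bigl((\ad X_0)^{k-1}X_i\bigr)\alpha_i$.\qed

\section{Characterization of nilsequences}
\label{sec:charact}

\subsection{The easy implications of Theorem~\ref{th:bochner}}
Let $\ua\in\CN^k$ and $\eps>0$. Choose nonzero elementary nilsequences $\ua_i$
with $\norm{\ua-\sum_i\ua_i}_\infty\leq\eps$, the sum being finite. Every
$\ua'\in\Omega(\ua)$ is within $\eps$ of a sum $\sum_i\ua_i'$ with
$\ua_i'\in\Omega(\ua_i)\subset\CS(\ua_i)$. By~\eqref{eq:below} and
Lemma~\ref{lem:generate}, $\ua'_i$ is a combination of a fixed finite set of
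shifts of $\ua_i$, with coefficients in $\CN^{k-1}$ whose norms are bounded
independently of $\ua'$. After scaling, this gives~\eqref{b:bochner} with
$\uc_j\in\CN^k$.

In the situation of~\eqref{b:bochner}, any set on which each $\uc_j$ stays within
$\eps/J$ of a constant is $2\eps$-good. Finitely many such sets cover $\Z$, and
so~\eqref{b:bochner} implies~\eqref{b:partition}. When the $\uc_j$ are
nilsequences, some such set is syndetic, and so~\eqref{b:nil}
implies~\eqref{b:bohr}. Translates and subsets of $\eps$-good sets are
$\eps$-good, and so~\eqref{b:bohr} implies~\eqref{b:partition}. It remains to
deduce~\eqref{b:nil} from~\eqref{b:partition}.

\subsection{Parallelepipeds}
In this section, a \emph{system} is a compact metric space with a homeomorphism,
always denoted by $T$. Let $\QQ^{[d]}(X)$ be the closure in $X^{\{0,1\}^d}$ of the
set of points
$$
(T^{\omega\cdot h}x\colon\omega\in\{0,1\}^d)\qquad(x\in X,\ h\in\Z^d)\ .
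$$
Let $\RP^{[d]}(X)$ be the set of pairs $(x,y)$ with
$(x,y,\dots,y)\in\QQ^{[d+1]}(X)$, where $x$ is at the vertex $0$. This set is
closed and invariant. For minimal systems it is the regionally proximal relation
of order $d$~\cite[Section~3]{SY}, and the following hold for $d\geq1$.
\begin{itemize}
\item[(a)] A minimal system $X$ is an inverse limit of minimal $d$-step nilsystems
if and only if $\RP^{[d]}(X)$ is the diagonal~\cite[Theorem~1.2]{HKM}.
\item[(b)] A factor map $X\to Y$ between minimal systems maps $\RP^{[d]}(X)$ onto
$\RP^{[d]}(Y)$~\cite[Section~3.3]{SY}.
\end{itemize}

The next lemma lowers the order by one. Its first step is the usual Baire category
argument for semicontinuous maps.

\begin{lemma}
\label{lem:generic}
Let $X$ and $W$ be minimal systems. There exists $(x,w)\in X\times W$, with closed
orbit $O$, such that for every $y\in X$,
$$
(x,y)\in\RP^{[k]}(X)\ \Longrightarrow\
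\bigl((x,w),(y,w)\bigr)\in\RP^{[k-1]}(O)\ .
$$
\end{lemma}

\begin{proof}
Let $B$ run over a countable base of open subsets of $(X\times W)^{\{0,1\}^k}$.
Let $D_B$ be the open set of $u\in X\times W$ such that
$(T^{\omega\cdot h}u)_\omega\in B$ for some $h\in\Z^k$. The boundaries of the sets
$D_B$ are nowhere dense, and we choose $u=(x,w)$ outside all of them. Suppose that
a point of $\QQ^{[k]}(X\times W)$ has $u$ at the vertex $0$ and lies in $B$. Then
$u$ is in the closure of $D_B$, and hence in $D_B$. It follows that every such
point belongs to $\QQ^{[k]}(O)$. It thus suffices to show that
$(x,y)\in\RP^{[k]}(X)$ implies
\begin{equation}
\label{eq:cube}
\bigl((x,w'),(y,w'),\dots,(y,w')\bigr)\in\QQ^{[k]}(X\times W)
\end{equation}
for every $w'\in W$. The set of $w'$ satisfying~\eqref{eq:cube} is closed and
invariant, and so we only need one such point.

Let $M$ be a minimal subset of $X\times W$. By~(b), the pair $(x,y)$ lifts to a pair
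$((x,v),(y,w'))\in\RP^{[k]}(M)$. So there are $(x_i,v_i)\in M$, $h_i\in\Z^k$ and
$m_i\in\Z$ with $x_i\to x$ and
$$
T^{\omega\cdot h_i+\eta m_i}(x_i,v_i)\to(y,w')\quad\text{for all nonzero }
(\omega,\eta)\in\{0,1\}^k\times\{0,1\}\ .
$$
Use $\eta=0$ in the first coordinate and $\eta=1$ in the second. The
parallelepipeds $\bigl(T^{\omega\cdot h_i}(x_i,T^{m_i}v_i)\bigr)_\omega$ then
converge to the point in~\eqref{eq:cube}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:bochner}}
Assume~\eqref{b:partition}, and let $X=\Omega(\ua)$, endowed with the shift. For an
ultrafilter $p$ on $\Z$ and a point $x$ of a system, we write $px$ for the limit of
$T^nx$ along $p$. We use three classical facts~\cite{Au,F2}. A system is distal if
and only if every idempotent ultrafilter acts as the identity. In a distal system,
every ultrafilter acts bijectively. If $x$ is a point of a distal system and $w$ has
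a minimal closed orbit, then so does $(x,w)$.

For each $\ell\geq1$, choose a finite coloring $w^{(\ell)}\colon\Z\to F_\ell$ whose
color classes are $1/\ell$-good.

\begin{claim}
The system $X$ is distal, and hence minimal.
\end{claim}

\begin{proof}
Let $p$ be idempotent. Since nilsystems are distal, $p\ub=\ub$ for every
$\ub\in\CN^{k-1}$. Fix $\ell$ and set $w=w^{(\ell)}$ and $w'=pw$. Then $pw'=pw=w'$,
and so $w_m=w'_0=w'_m$ for all $m$ in some member of $p$. Fix one such $m$. The
equality $w_m=w'_m$ means that $\{n\colon w_{m+n}=w_m\}\in p$.

Let $x\in X$, and choose $\ub\in\CN^{k-1}$ within $1/\ell$ of $x$ on the color class
of $m$. Then $|x_m-b_m|\leq1/\ell$. Taking the limit along $p$ in
$|x_{m+n}-b_{m+n}|\leq1/\ell$, we also get $|(px)_m-b_m|\leq1/\ell$. Thus
$|(px)_m-x_m|\leq2/\ell$. The integer $m$ does not depend on $x$, so we can apply
this to all shifts of $x$ and obtain $\norm{px-x}_\infty\leq2/\ell$. As $\ell$ is
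arbitrary, $px=x$. Finally, a distal system with a dense orbit is minimal.
\end{proof}

\begin{claim}
There is a minimal subsystem $W$ of $\prod_\ell F_\ell^\Z$ such that, for every
$w\in W$ and every $\ell$, the color classes of the $\ell$-th component of $w$ are
$1/\ell$-good.
\end{claim}

\begin{proof}
Let $W$ be a minimal subset of the closed orbit of $(w^{(\ell)})_\ell$. The
components of a point of $W$ have the form $qw^{(\ell)}$ for some ultrafilter $q$.
Every point of $X$ can be written as $qx$ with $x\in X$. If $\ub\in\CN^{k-1}$ is
within $1/\ell$ of $x$ on the set where $w^{(\ell)}$ takes the value $i$, then
$q\ub\in\CN^{k-1}$ is within $1/\ell$ of $qx$ on the set where $qw^{(\ell)}$ takes
the value $i$.
\end{proof}

Let $(x,w)$ and $O$ be given by Lemma~\ref{lem:generic} for these systems $X$ and
$W$. From now on, $w^{(\ell)}$ denotes the $\ell$-th component of this point $w$.

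\begin{claim}
\label{cl:single}
If $(x,y)\in\RP^{[k]}(X)$, then $y=x$.
\end{claim}

\begin{proof}
Fix $m\in\Z$ and $\ell\geq1$, and set $i=w^{(\ell)}_m$. There are a minimal
$(k-1)$-step nilsystem $Z$, a point $z\in Z$ and $f\in\CC(Z)$ such that
$|x_n-f(T^nz)|\leq2/\ell$ whenever $w^{(\ell)}_n=i$. Let $O'$ be the closed orbit of
$(x,w,z)$. By continuity, every $(x',w',z')\in O'$ satisfies
\begin{equation}
\label{eq:close}
w'^{(\ell)}_m=i\ \Longrightarrow\ |x'_m-f(T^mz')|\leq2/\ell\ .
\end{equation}
Since $X\times Z$ is distal and $W$ is minimal, $O'$ is minimal, and so is its factor
$O$. By Lemma~\ref{lem:generic} and~(b), there are $z_1,z_2\in Z$ with
$$
\bigl((x,w,z_1),(y,w,z_2)\bigr)\in\RP^{[k-1]}(O')\ .
$$
Projecting to $Z$ and using~(a), we get $z_1=z_2$. Now~\eqref{eq:close} gives
$|x_m-y_m|\leq4/\ell$. As $m$ and $\ell$ are arbitrary, $x=y$.
\end{proof}

Let $(x',x'')\in\RP^{[k]}(X)$. By minimality, $qx'=x$ for some ultrafilter $q$. Then
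$(x,qx'')\in\RP^{[k]}(X)$, and so $qx''=x$ by Claim~\ref{cl:single}. Since $q$ acts
bijectively, $x'=x''$. By~(a), $X$ is an inverse limit of $k$-step nilsystems. The
coordinate of index $0$ is a continuous function on $X$, and so it is a uniform limit
of functions lifted from these nilsystems. Evaluating along the orbit of $\ua$ gives
$\ua\in\CN^k$.\qed

\subsection{Proof of Theorem~\ref{th:elem}}
We can assume that $\ua\neq0$. Proposition~\ref{prop:graded} shows
that~\eqref{e:elem} implies~\eqref{e:hull}.

Assume~\eqref{e:hull}. Then $|\ua|^2\in\CN^{k-1}$, and so
$C=\{n\colon|a_n|>\delta\}$ is syndetic for some $\delta>0$. For
$\ua'\in\Omega(\ua)$, the sequence
$$
\ub=\overline\ua\,\ua'/\max(|\ua|^2,\delta^2)
$$
belongs to $\CN^{k-1}$, is bounded by $\norm\ua_\infty^2/\delta^2$, and satisfies
$\ua'=\ub\,\ua$ on $C$. So any subset of $C$ on which $\ua$ varies by at most
$\eps\delta^2/\norm\ua_\infty^2$ is $\eps$-good. Finitely many translates of such
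subsets cover $\Z$. By Theorem~\ref{th:bochner}, $\ua\in\CN^k$,
and~\eqref{e:shift} holds.

Assume~\eqref{e:shift}. By Part~\eqref{g:dense} of Proposition~\ref{prop:graded},
there are $s\in\Sigma_k$ and $\ub\in\CN_s$ such that $\uc=\ua\overline\ub$ has nonzero
average. For every $h$,
$$
\uc\,\overline{\sigma^h\uc}=(\ua\,\overline{\sigma^h\ua})(\overline\ub\,\sigma^h\ub)
\in\CN^{k-1}\ .
$$
The averages over $h$ of the left side converge uniformly to
$\overline{\Av(\uc)}\,\uc$, and so $\uc\in\CN^{k-1}$. It follows that
$$
\ua\,|\sigma^h\uc|^2=(\ua\,\overline{\sigma^h\ua})(\sigma^h\uc)(\sigma^h\ub)\in\CN_s\ .
$$
Sum over $0\leq h<N$ and divide by $\sum_{0\leq h<N}|\sigma^h\uc|^2$, which is
invertible in $\CN^{k-1}$ for large $N$ by~\eqref{eq:below}. We conclude that
$\ua\in\CN_s$.\qed

\begin{remark*}
Suppose, as in~\cite[Theorem~1]{HK}, that $\sigma^h\ua=\ue(t_h)\uc_h$ for all $h$,
with the $\uc_h$ in a norm compact set $K$. Every element of $\Omega(\ua)$ then has
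the form $\ue(t)\uc$ with $\uc\in K$, and so $\ua\in\CN^2$ by
Theorem~\ref{th:bochner}. For fixed $m$, the shifts
$\sigma^h(\overline\ua\,\sigma^m\ua)=e(mt_h)\overline{\uc_h}\,\sigma^m\uc_h$ stay in a
compact set, and so $\overline\ua\,\sigma^m\ua$ is almost periodic. By
Theorem~\ref{th:elem}, $\ua$ is elementary.
\end{remark*}

\section{Classification in several variables}
\label{sec:Zd}

We prove Theorem~\ref{th:Zd}. A model now involves a homomorphism
$\tau\colon\Z^d\to G$.

\subsection{The symbol}
The dynamical facts of Section~\ref{subsec:facts} hold for $\Z^d$, with boxes in
place of intervals~\cite{L2}. In Lemma~\ref{lem:connected}, the generators of $\Z^d$
give $d$ commuting derivations, and the same proof applies with
$\hat G=\tilde G\rtimes\R^d$ and $G'=\tilde G\rtimes\Z^d$. In a model, commuting
elements have commuting logarithms. So $\tau$ extends to $\R^d$,
and~\eqref{eq:logtau} becomes
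\begin{equation}
\label{eq:logtaud}
\log\tau(t)=\sum_i(v_i\cdot t)X_i\qquad(t\in\R^d)\ ,
\end{equation}
where $X_i\in\fg_\Q$ and $(v_i)$ is a basis of a finite dimensional $\Q$-subspace $V$
of $\R^d$. We define $\rho$, the symbol in $\Sigma_k(\R^d)$ and the spaces $\CN_s$ as
before.

For almost every $t$, the reals $v_i\cdot t$ are rationally independent. The proof of
Lemma~\ref{lem:flow} shows that the corresponding one parameter flow on $H/\Lambda$ is
uniquely ergodic, and hence so is the action of $\R^d$. The proofs of
Proposition~\ref{prop:graded} and Lemma~\ref{lem:generate} now apply, using
$G\times\R^d$ and $\phi\in\CC(\T^d)$ in Part~\eqref{g:ortho}. As in
Section~\ref{sec:class}, they give $\CS(\ua)=\CN_s$ for every nonzero $\ua\in\CN_s$.

Every model gives rise to a nonzero sequence. Indeed, define a function on the orbit
of the base point under $G_k$ by $\exp(Z)\Gamma\mapsto e(\xi(Z))$, extend it
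continuously, and project onto $\CC_\xi$. We are left with determining which elements
of $\Sigma_k(\R^d)$ are symbols of models.

\subsection{The range of the symbol}
Fix $V$, a basis $(v_i)$ and its dual basis $(Y_i)$. For each $\Q$-linear map
$\mu\colon\Lambda^2_\R\R^d\to\Q$, set
$$
P_\mu=\sum_{i,j}\mu(v_i\wedge v_j)Y_iY_j
=\frac12\sum_{i,j}\mu(v_i\wedge v_j)[Y_i,Y_j]\in L_2\ .
$$
Let $\fr$ be the ideal of $L$, and $\mathfrak a$ the two sided ideal of $\CT$, generated
by these elements. For any $X_i\in\fg_\Q$, the elements on the right side
of~\eqref{eq:logtaud} commute with each other if and only if
$$
\sum_{i,j}[X_i,X_j]\otimes(v_i\wedge v_j)=0\quad\text{in }
\fg_\Q\otimes\Lambda^2_\R\R^d\ ,
$$
that is, if and only if $\rho$ vanishes on $\fr$. So the symbol of a model vanishes on
$\fr\cap L_k$.

Conversely, let $s$ be a linear form on $L_k$ vanishing on $\fr\cap L_k$. Take
$\fg_\Q=L/(\fr+\bigoplus_{j>k}L_j)$, let $X_i$ be the image of $Y_i$, and let $\xi$ be
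induced by $s$. Then~\eqref{eq:logtaud} defines a homomorphism. Choose a lattice with
rational form $\fg_\Q$. Replacing it by its image under the automorphism that
multiplies degree $j$ by $N^j$, for a suitable integer $N$, we can assume that $\xi$ is
integral. This model has symbol $s$.

Finally, $\CT/\mathfrak a$ is the enveloping algebra of $L/\fr$, and so
$L\cap\mathfrak a=\fr$ by the Poincar\'e--Birkhoff--Witt theorem. The forms on $L_k$
vanishing on $\fr\cap L_k$ are therefore the restrictions of the elements of
$V^{\otimes k}$ that annihilate $\mathfrak a\cap\CT_k$. Since
$\langle P_\mu,v\otimes v'\rangle=-\mu(v\wedge v')$, this annihilator is
$I_k\cap V^{\otimes k}$. Taking the union over $V$ completes the proof.\qed

\appendix

\section{Non-examples}
\label{app}

\subsection{The shifts do not suffice}
Furstenberg~\cite{F1} built a continuous skew product $T(x,y)=(x+\alpha,y+\phi(x))$ on
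$\T^2$ that is minimal but not uniquely ergodic. For a character $f$ of $\T^2$, let
$a_n=f(T^n0)$. Every shift of $\ua$ is the product of $\ua$ and an almost periodic
sequence of modulus one. So $\ua$ satisfies condition~\eqref{b:bochner} of
Theorem~\ref{th:bochner} and condition~\eqref{e:hull} of Theorem~\ref{th:elem} for
$k=2$, if the hull is replaced by the set of shifts. If all these sequences were
nilsequences, the ergodic averages of every character would converge uniformly to a
constant, and $T$ would be uniquely ergodic. Thus one of them is not a nilsequence of
any step.

\subsection{Large density does not suffice}
The sequence $\ua=\one_{\{0\}}$ is not a nilsequence, by~\eqref{eq:below}. Its hull
consists of $0$ and the sequences $\one_{\{h\}}$. For an integer $N\geq2$, let $C$ be the
complement of
$$
\bigl\{h+jN2^{|h|}\colon h,j\in\Z,\ j\neq0\bigr\}\ .
$$
Since $|h+jN2^{|h|}|\geq|j|N2^{|h|}/2$, the set $C$ has lower density at least $1-6/N$.
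On $C$, the sequence $\one_{\{h\}}$ agrees with the periodic sequence
$\one_{h+N2^{|h|}\Z}$. So $C$ is $\eps$-good for $\ua$ for every $\eps>0$.

\end{document}
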